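\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\wid}{\textup{2-width}}
\newcommand{\wtop}{\textup{2-width}_{\mathrm{top}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inte}{int}

\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\newtheorem{claim}[lemma]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{The 2-width of Knotted 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman showed that the 3-torus has embeddings in $\R^4$ of arbitrarily large 2-width. We prove the same for every closed 3-manifold which embeds in $\R^4$ and is not an integral homology sphere, and more generally for every one with two topologically inequivalent smooth embeddings. For the topologically invariant form of 2-width this last condition is also necessary. Our lower bound is sharp: for the 3-torus, and for many other manifolds, every sufficiently large multiple of 4 is the exact 2-width of an embedding. We also prove divergence for hypersurfaces of every higher dimension.
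\end{abstract}

\maketitle

\section{Introduction}

Let $\pi: \R^4 \ra \R^2$ be projection onto the last two coordinates. A closed hypersurface $W \subset \R^4$ meets the plane $\pi^{-1}(p)$ in finitely many circles when $p$ is a regular value of $\pi|_W$. Write $\kappa(W)$ for the supremum of this number over all regular values. It is finite if $\pi|_W$ is a stable map, which a small isotopy will arrange. Manifolds and embeddings are smooth throughout, and $M$ is always closed and connected. The two \emph{sides} of an embedding $e: M^3 \hookrightarrow \R^4$ are the closures of the components of its complement in $S^4 = \R^4 \cup \infty$. Two embeddings are \emph{topologically equivalent} if a homeomorphism of $S^4$ carries one image to the other.

\begin{defin*}
Following Freedman \cite{f}, $\wid(e)$ is the minimum of $\kappa(e'(M))$ over embeddings $e'$ isotopic to $e$. We write $\wtop(e)$ for the minimum over all smooth $e'$ topologically equivalent to $e$. Thus $\wtop(e) \leq \wid(e)$.
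\end{defin*}

Three earlier results are closest to ours.

\vspace{0.5em} \noindent \textbf{Freedman \cite{f}}. There are embeddings $T^3 \hookrightarrow \R^4$ of arbitrarily large 2-width, although every 3-manifold has a generic map to the plane with at most two circles in each regular fiber. The examples bound tubular neighborhoods of cables of a knotted torus whose peripheral $\Z^3$ injects into the group of the complement. Their 2-widths are bounded below but not computed.

\vspace{0.5em} \noindent \textbf{Freedman and Hillman \cite{fh}}. In every dimension there are knots $S^k \subset \R^{k+2}$ of arbitrarily large width, where one counts points in the fibers of a projection to $\R^k$. (For surfaces this count was studied by Takeda \cite{takeda}.) This does not bound the number of circles on the boundary of a tubular neighborhood, since one circle may enclose many points.

\vspace{0.5em} \noindent \textbf{Hillman \cite[\S5]{hillman}}. If one side of $M \subset S^4$ is not simply connected, then a satellite construction with 2-knots produces infinitely many inequivalent embeddings of $M$.

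\vspace{0.5em} It is natural to ask which 3-manifolds can replace $T^3$ in Freedman's theorem. We show that any manifold which can be knotted at all, in the topological sense, will do.

\begin{thm}\label{which}
Let $M$ be a 3-manifold which embeds in $\R^4$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some embedding of $M$ has a side which is not simply connected.
\item[(b)] $M$ has two embeddings which are not topologically equivalent.
\item[(c)] $\wtop$ is unbounded on the embeddings of $M$.
\end{enumerate}
These conditions hold whenever $H_1(M;\Z) \neq 0$. When they hold, $M$ has embeddings of arbitrarily large 2-width.
\end{thm}

This will follow from a two-sided estimate, which is our main result.

\begin{thm}\label{main}
Let $M \subset S^4$ have sides $X$ and $Y$, and let $c \subset \inte Y$ be a simple closed curve which is not null homotopic in $Y$. Choose an embedded disk in $S^4$ with boundary $c$, meeting $M$ transversely in $s$ circles. There are a constant $a$ and embeddings $e_n: M \hookrightarrow \R^4$, $n \geq 3$, each with one side diffeomorphic to $X$, such that
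\[
4n \ \leq \ \wtop(e_n) \ \leq \ \wid(e_n) \ \leq \ \max(4sn,\ 2sn + a).
\]
In particular, if $s = 1$ then $\wid(e_n) = 4n$ for all large $n$.
\end{thm}

Such a disk always exists, since circles in $S^4$ are unknotted. The case $s=1$ is common. Suppose that $X$ is built from handles of index at most 2 and that $\pi_1(Y) \neq 1$. Then $S^4$ is obtained from $Y$ by adding handles of index at least 2, so the cocore of some 2-handle of $X$ has boundary essential in $Y$. Extending this cocore slightly into $Y$ gives a disk with $s = 1$. Taking for $X$ a tubular neighborhood of an orientable surface, we obtain:

\begin{cor*}
Every sufficiently large multiple of 4 is the 2-width of an embedding $T^3 \hookrightarrow \R^4$. The same holds for the product of a circle with any closed orientable surface.
\end{cor*}

The lower bound has a version in all higher dimensions. For $M^m \hookrightarrow \R^{m+1}$ the $(m-1)$-width is defined as above, by counting circles in the fibers of $\R^{m+1} \ra \R^{m-1}$.

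\begin{thm}\label{high}
Let $m \geq 3$. If some embedding $M^m \hookrightarrow \R^{m+1}$ has a side which is not simply connected, then $M$ has embeddings of arbitrarily large $(m-1)$-width.
\end{thm}

The overall plan comes from \cite{f} and \cite{fh}: a companion knot forces some fiber to be essential, and a pattern makes essential fibers expensive. The satellite construction is Hillman's. We add two ingredients. The first is a pattern whose expense is measured in circles of $M$, and which works for any nontrivial element of any group $\pi_1(Y)$. The second is a companion for which hyperbolic volume, used in place of cup products, forces this expense to be paid four times in a single fiber. This is what makes the bound exact. The remaining sections are as follows.
\begin{itemize}
\item Section 2 constructs $e_n$ and proves the lower bound in Theorem \ref{main}.
\item Section 3 proves the upper bound.
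\item Section 4 deduces Theorems \ref{which} and \ref{high}, and describes what is left open for homology spheres.
\end{itemize}

\section{2-width$(e_n: M^3 \hookrightarrow \R^4)$ from below}

Our companion is the 10-twist spin $K \subset S^4$ of the figure-eight knot. Let $N \cong S^2 \times D^2$ be a closed tubular neighborhood of $K$, let $E = S^4 \setminus \inte N$, and let $\mu \in G = \pi_1(E)$ be a meridian. The \emph{degree} of a loop in $E$ is its class in $H_1(E) = \Z$.

Inside $N$ take $n$ parallel copies $U_i = S^2 \times x_i$ of $K$, $1 \leq i \leq n$, and an unknotted sphere $U_0$ in a ball disjoint from them. The group of $N \setminus \bigcup U_i$ is free on meridians $\mu_0, \dots, \mu_n$, and $\mu$ is represented by $\mu_1 \cdots \mu_n$. Joining $U_i$ to $U_0$ by an orientable tube adds a relation $\mu_i = w \mu_0 w^{-1}$, where the word $w$ records the core arc of the tube and may be prescribed. Do this for each $i \geq 1$ with $w = \mu_0\mu_i$. The result is a 2-sphere $J_n \subset \inte N$ with
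\begin{equation}\label{pres}
\pi_1(N \setminus J_n) = \langle \mu_0, \dots, \mu_n \mid \mu_i\mu_0\mu_i = \mu_0\mu_i\mu_0, \ 1 \leq i \leq n \rangle, \qquad \mu = \mu_1 \cdots \mu_n.
\end{equation}

Now let $M$, $Y$ and $c$ be as in Theorem \ref{main}, and let $\nu$ denote a thin open tubular neighborhood. Then $M$ lies in $S^4 \setminus \nu c \cong S^2 \times D^2$. Identify this manifold with a closed tubular neighborhood of $J_n$ in $\inte N$. The resulting embedding of $M$ is $e_n$. Its sides are a copy of $X$ and
\begin{equation}\label{side}
Y_n = (Y \setminus \nu c) \cup (N \setminus \nu J_n) \cup E,
\end{equation}
where the pieces are glued along two copies of $S^2 \times S^1$. In this section any choice of the tubes and of the identification is allowed. Particular choices will be made in section 3.

For $g \in \pi_1(Y_n)$ let $\norm{g}$ be the least $r$ such that $g$ is a product of $r$ conjugates of elements in the image of $\pi_1(\de Y_n)$, with $\norm{g} = \infty$ if there is no such product.

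\begin{lemma}\label{words}
For every $d \neq 0$ we have $\norm{\mu^d} \geq |d|(n-2) + 2$. In particular, for $n \geq 3$,
\begin{equation}\label{cost}
\norm{\mu^d} \geq n \ \text{ if } d \neq 0, \qquad \norm{\mu^d} \geq 4n \ \text{ if } |d| \geq 10.
\end{equation}
\end{lemma}

Next we record two known facts about $K$. By Zeeman \cite{zeeman}, $G$ is obtained from the group of the figure-eight knot by making $\mu^{10}$ central, and $E$ fibers over the circle with fiber $\Sigma_0 = \Sigma \setminus (\text{open ball})$, where $\Sigma$ is the 10-fold cyclic branched cover of the figure-eight knot. By \cite{hkm, hlm}, the orbifold with underlying space $S^3$ and isotropy of order $k$ along the figure-eight knot is hyperbolic for $k \geq 4$. So $\Lambda = G/\langle \mu^{10} \rangle$ is a cocompact lattice in $PSL_2(\C)$, in which $\mu$ is a rotation of order 10, and $\Sigma$ is a hyperbolic manifold. The quotient map takes $\pi_1(\Sigma) = [G,G]$ isomorphically onto the index 10 subgroup $[\Lambda,\Lambda]$.

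Choose one endpoint $\xi \in \de \Hy$ of the axis of $\mu$, and call the points of its orbit $\Lambda\xi$ \emph{colors}.

\begin{lemma}\label{colors}
\textup{(i)} A conjugate of $\mu^d$, with $10 \nmid d$, fixes exactly one color.

\textup{(ii)} If $g_1g_2g_3 = 1$ in $G$, and each $g_j$ is conjugate to a power of $\mu$, then some color is fixed by all three.
\end{lemma}

\begin{proof}
The map $G \ra PSL_2(\C)$ lifts to $SL_2(\C)$, because $H^2(E;\Z/2) = 0$. Since $\Lambda$ has no parabolics, two elements whose commutator has trace 2 must commute in $\Lambda$.

For (i) we must show that the other endpoint $\xi'$ of the axis is not a color. If $\xi' = h\xi$, then $\mu$ and $h\mu h^{-1}$ share a fixed point. So they commute, and are rotations about the same axis in opposite senses. Then $h \mu h^{-1} = \mu^{-1}$ in $\Lambda$, which is impossible since $\mu$ generates $H_1(\Lambda) = \Z/10$.

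For (ii) let $g_j$ be conjugate to $\mu^{d_j}$, so that $d_1 + d_2 + d_3 = 0$. The trace of $[g_1,g_2]$ is a universal polynomial in the traces of $g_1$, $g_2$ and $g_1g_2$. These three traces are the same as for the commuting pair $\mu^{d_1}, \mu^{d_2}$, so the commutator has trace 2. Hence the $g_j$ commute in $\Lambda$. Either all act trivially, or one of them fixes a unique color, which the others must then fix.
\end{proof}

Let $\widehat{E} \ra E$ be the covering space whose fiber is the $G$-set of colors. Fix a continuous function $t: E \ra [0,3]$ such that $Q = \{t < 3\}$ is a collar $\de E \times [0,3)$ with coordinate $t$. By Lemma \ref{colors}(i), $\widehat{E}$ has a unique section $b$ over $Q$.

\begin{defin*}
A \emph{coloring} of a map of pairs $f: (Z,Z_0) \ra (E,Q)$ is a continuous lift $\lambda: Z \ra \widehat{E}$. It is \emph{good} if every loop in $Z_0$ along which $\lambda \neq b \circ f$ maps to a loop of degree zero.
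\end{defin*}

Good colorings pull back under maps of pairs. Their existence also depends only on the homotopy class of $f$ as a map of pairs, since homotopies lift and the set on which two lifts agree is open and closed.

\begin{lemma}\label{cover}
There is no finite open cover $\{V_j\}$ of $E$ such that each point lies in at most three of the $V_j$, and each inclusion $(V_j, V_j \cap \de E) \ra (E,Q)$ has a good coloring.
\end{lemma}

Lemmas \ref{words} and \ref{cover} are proved at the end of the section. First we put them to use.

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Suppose that a homeomorphism of $S^4$ carries $e_n(M)$ to a smooth hypersurface $W \subset \R^4$ with $\kappa(W) < 4n$. Keep the names $E$ and $Y_n$ for their images, so $E \subset \inte Y_n$ and $W = \de Y_n$. After a further homeomorphism supported in $\inte Y_n$ we may assume $\infty \notin E$. The sets $E_1 = \{t > 1\}$ and $Q_1 = \{1 < t < 3\}$ are then open in $\R^4$.

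\begin{claim}\label{fiber}
If $p$ is a regular value of $\pi|_W$ and $S$ is the 2-sphere $\pi^{-1}(p) \cup \infty$, then the inclusion $(S \cap E_1, S \cap Q_1) \ra (E,Q)$ has a good coloring.
\end{claim}

Choose a compact subsurface $R \subset S \cap \{t > 0\}$ containing $S \cap \{t \geq 1\}$ in its interior. Let $R_0$ be a component of $R$, with boundary circles of degrees $d_1, \dots, d_k$. These sum to zero. The $j$th circle lies in $Q \simeq S^2 \times S^1$, so it is freely homotopic in $E$ to $\mu^{d_j}$. It bounds a disk $D_j \subset S$ on the side away from $R_0$, and these disks are disjoint. Remove from $D_j$ the open disks bounded by the outermost circles of $W \cap D_j$. What remains is a connected planar surface in $Y_n$. Hence $D_j$ contains at least $\norm{\mu^{d_j}}$ circles of $W \cap S$, and
\begin{equation}\label{sum}
\sum_j \norm{\mu^{d_j}} \leq \kappa(W).
\end{equation}
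By (\ref{cost}), at most three of the $d_j$ are nonzero, and all satisfy $|d_j| < 10$.

The group $\pi_1(R_0)$ is generated by based boundary loops with product 1, and those of degree zero die in $G$. By Lemma \ref{colors}(ii) its image fixes a color. Applying this to each component gives a lift $\lambda: R \ra \widehat{E}$.

To see that $\lambda$ is good on $(S \cap E_1, S \cap Q_1)$, let $\Omega$ be the open subset of $S \cap Q_1$ on which $\lambda \neq b$. As $H_1(\Omega)$ is generated by simple closed curves, it is enough to consider such a curve $\ell$, lying in some $R_0$. Up to sign, its degree is the sum of some of the $d_j$. Since at most three $d_j$ are nonzero and their total is zero, this degree is 0 or $\pm d_j$ for some $j$. If it were nonzero, then by Lemma \ref{colors}(i) the loop $\ell \subset Q$ would have only one closed lift, and $\lambda$ would equal $b$ on $\ell$. So the degree is zero, and the claim is proved.

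We now pass from regular fibers to an open cover. Let $E^* = \{t \geq 2\}$, a slightly smaller copy of $E$. Choose $\epsilon > 0$ so that the $\epsilon$-neighborhoods in $\R^4$ of $E^*$ and $\de E^*$ lie in $E_1$ and $Q_1$ respectively. Cover the compact set $\pi(E^*)$ by finitely many open sets $O_j \subset \R^2$ of diameter less than $\epsilon$, with no point in more than three of them. By Sard's theorem each $O_j$ contains a regular value $p_j$ of $\pi|_W$. Put $V_j = E^* \cap \pi^{-1}(O_j)$, and slide $V_j$ into the plane $\pi^{-1}(p_j)$ by changing the last two coordinates linearly. This is a homotopy of maps $(V_j, V_j \cap \de E^*) \ra (E_1,Q_1)$. By Claim \ref{fiber} its final map has a good coloring, and hence so does the inclusion. This contradicts Lemma \ref{cover}, applied to $E^*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{words}]
Let $A = \pi_1(Y) = \pi_1(Y \setminus \nu c)$. Orient $c$ so that it is identified with $\mu_0$, and let $q \in \{2,3,\dots,\infty\}$ be its order in $A$. Put
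\[
A_i = \langle c, \mu_i \mid \mu_i c \mu_i = c \mu_i c,\ c^q = 1 \rangle,
\]
omitting the last relation if $q = \infty$. Abelianizing shows that $c$ has order exactly $q$ in $A_i$. Also $A_i$ maps onto the $(2,3,q)$ triangle group, which is not cyclic, so $\mu_i \notin \langle c \rangle$. Let $\Pi$ be the free product of $A, A_1, \dots, A_n$ amalgamated over $\langle c \rangle$. Each factor injects into $\Pi$.

By (\ref{pres}), (\ref{side}) and van Kampen's theorem there is a homomorphism $\pi_1(Y_n) \ra \Pi$ which is the obvious one on the first two pieces, and which sends an element of $G$ of degree $d$ to $(\mu_1 \cdots \mu_n)^d$. It takes the image of $\pi_1(\de Y_n)$ into $A$. So suppose that $d \geq 1$ and that $(\mu_1 \cdots \mu_n)^d$ is a product of $r$ conjugates of elements of $A$ in $\Pi$. We show that $r \geq d(n-2)+2$ by a transversality argument of a standard kind (compare \cite{dh}).

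Build a space with fundamental group $\Pi$ from a central $K(A,1)$ and outer spaces $K(A_i,1)$, joining the $i$th outer space to the center by a cylinder $K(\langle c \rangle,1) \times [-1,1]$. Call the middle level of this cylinder the $i$th \emph{wall}. Our product gives a map to this space from a disk $D$ with $r$ holes. The boundaries of the holes go to the center. The circle $\de D$ crosses wall 1 at its base point, runs around $\mu_1$, and returns through the same point. It does the same for walls $2, \dots, n$, and repeats all this $d$ times. The $2nd$ crossings divide $\de D$ into $nd$ \emph{outer} and $nd$ \emph{central} intervals.

Make the map transverse to the walls, keeping it fixed on the boundary. The preimage of the walls consists of $nd$ arcs and perhaps some circles. Ignoring the circles and the holes, the arcs cut $D$ into $nd+1$ regions. The walls are two-sided, so the intervals of a region are all central or all outer, and we name the region accordingly.

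Travel around a central region in the direction of $\de D$. An interval starting on wall $i$ ends on wall $i+1$ (mod $n$). The following arc stays in wall $i+1$, so the next interval starts there. Thus the number of intervals in the region is a positive multiple of $n$. There are therefore at most $d$ central regions, and at least $nd+1-d$ outer regions. If exactly $k$ of the outer regions have a single interval, then
\[
nd \geq k + 2(nd+1-d-k), \qquad \text{that is,} \qquad k \geq d(n-2)+2.
\]
The boundary of each of these $k$ regions represents an element $\mu_i c^{l}$, which is nontrivial in $\Pi$. So each contains a hole, and $r \geq k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cover}]
The first step resembles Gromov's vanishing theorem for covers of small multiplicity \cite{gromov}. Here a boundary term survives, and goodness is what controls it.

Let $\Vol(z_0,z_1,z_2,z_3)$ be the signed volume of the geodesic tetrahedron spanned by four points of $\Hy \cup \de \Hy$. This is an alternating, $\Lambda$-invariant cocycle. In particular it vanishes when two of the points coincide.

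Suppose that a cover $\{V_j\}$ with good colorings $\lambda_j$ exists. Triangulate $E$, with $\Sigma_0$ a subcomplex, so finely that the closed star of each vertex $x$ lies in some $V_{j(x)}$. Call $j(x)$ the \emph{index} of $x$, and give $x$ the color $\lambda_{j(x)}(x)$. Since $\widehat{E}$ is trivial over each simplex, the colors of the vertices of a simplex form a tuple in $\Lambda\xi$, well defined up to the action of $\Lambda$. A simplex lies in $V_{j(x)}$ for each of its vertices $x$. So at most three indices occur on it, and vertices of the same index have the same color. Hence $\Vol$ vanishes on every tetrahedron of $E$.

For an oriented triangle $\tau \subset \de E$ with colors $z_0,z_1,z_2$, put
\[
v(\tau) = \Vol(b,z_0,z_1,z_2).
\]
The cocycle identity, and the vanishing of $\Vol$ on the tetrahedra of $\de E$, show that $v$ is a 2-cocycle on $\de E$.

Triangulate $\Sigma$ by coning off $\de \Sigma_0$, and give the cone point the color $b$. The sum of $\Vol$ over the oriented tetrahedra of $\Sigma$ is then $\pm v(\de \Sigma_0)$. This sum does not depend on which points of $\Hy \cup \de \Hy$ are assigned, equivariantly, to the vertices of the universal cover: a change at one vertex of $\Sigma$ alters the cochain by a coboundary. If we use points of $\Hy$, the sum is the volume of $\Hy/[\Lambda,\Lambda]$ times the degree of the straightened map $\Sigma \ra \Hy/[\Lambda,\Lambda]$. This map of closed aspherical manifolds is an isomorphism on $\pi_1$, so its degree is $\pm 1$. Therefore $v(\de \Sigma_0) \neq 0$.

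Regard $v$ as a real 1-cycle in the graph dual to the triangulation of $\de E$. It is a linear combination of closed edge paths in its support. One of these, $\ell$, must have nonzero intersection number with $\de \Sigma_0$, that is, nonzero degree. Each triangle crossed by $\ell$ has $v \neq 0$. So its three colors differ from $b$ and from each other, and it carries three different indices. Consecutive triangles along $\ell$ are faces of one tetrahedron, which carries at most three indices. Hence the same three indices occur all along $\ell$. If $j$ is one of them, then $\ell \subset V_j \cap \de E$ and $\lambda_j \neq b$ along $\ell$. This contradicts the goodness of $\lambda_j$.
\end{proof}

\section{2-width$(e_n: M^3 \hookrightarrow \R^4)$ from above}

We position $K$ with at most four sheets over each point of the plane. Then we place everything except the parallel copies of $K$ over a disk where $K$ has only two sheets.

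Write $\R^4 = \R^2 \times \C$, and view it as swept out by the half-spaces $\R^2 \times \{re^{i\theta} : r \geq 0\}$, with $r$ as height. The figure-eight knot has a 4-plat diagram in which one strand takes part in no crossing. Cutting it open gives an arc in the half-space with the following shape. It rises from the boundary plane along the axis of a vertical solid cylinder. Inside the cylinder it is knotted, with one local maximum and one local minimum. It leaves along the axis, turns at one more maximum, and descends vertically outside the cylinder. As $\theta$ makes one turn, rotate the cylinder ten times about its axis. The arc sweeps out $K$ (compare \cite{takeda}).

The rotation preserves height. So $\pi|_K$ has only fold singularities, and each fiber of $\pi$ meets $K$ in at most four points, a fold point being counted twice. Over a small closed disk $\Delta$ about $0 \in \C$, the knot consists of two flat sheets. Choose $N = S^2 \times D^2$ so that the part of $N$ over $\Delta$ consists of two product blocks $\Delta \times D^2$, on each of which $\pi$ is the first projection.

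\begin{lemma}\label{round}
If $D^2$ is taken small enough, then for every round circle $\sigma \subset D^2$ the hypersurface $S^2 \times \sigma$ meets each fiber of $\pi$ in at most four components, and each fiber over $\Delta$ in exactly two.
\end{lemma}

\begin{proof}
The statement over $\Delta$ is clear. Let $F: N \ra D^2$ be the projection. Near a regular point of $\pi|_K$, the restriction of $F$ to each nearby fiber is a diffeomorphism onto its image, and a small $\sigma$ has one circle as preimage. Near a fold point of $\pi|_K$, the restriction of $F$ to each nearby fiber is a fold map, whose critical values form an arc of uniformly bounded curvature. A small round circle meets this arc at most twice, so its preimage has at most two components. By compactness of $K$, one bound on the radius of $D^2$ serves for all fibers.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
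First we normalize $M$. All embedded disks in $S^4$ are isotopic, so we may identify $S^4 \setminus \nu c$ with $S^2 \times D^2$ in such a way that the given disk becomes a $D^2$ fiber. It is transverse to $M$, so after an isotopy $M$ is a product over a neighborhood of the corresponding point of $S^2$. Thus there are a disk $\delta \subset S^2$ and a system $\Gamma \subset \inte D^2$ of $s$ circles such that
\begin{equation}\label{product}
M \setminus (\delta \times D^2) = (S^2 \setminus \delta) \times \Gamma.
\end{equation}
After an isotopy of $D^2$, the circles of $\Gamma$ are round.

Next we fix two models, neither depending on $n$. We work in one of the two blocks $\Delta \times D^2$ of $N$.

For the first model, choose a disk $D_* \subset \inte D^2$ and an unknotted sphere $U_0$ in the interior of $\Delta \times D_*$. Let it consist, over a smaller disk $\Delta'$, of two flat sheets $\Delta' \times \{x_0, x_0'\}$. Identify $S^2 \times D^2$ with a thin tubular neighborhood of $U_0$, using the product framing along $\Delta' \times x_0$ and placing $\delta$ away from that sheet. Let $W_0$ be the resulting copy of $M$.

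For the second model, take two flat disks $D^2 \times \{y_0,y_1\}$ in $B = D^2 \times D^2$. Join them by an orientable tube which imposes the braid relation on their meridians, as in section 2. Call the resulting annulus $T$. The product framing near $\de T$ extends over $T$, since $T$ is an oriented surface in the 4-ball and $\de T$ is a 0-framed unlink. Fix such a framed tubular neighborhood $T \times D^2 \subset B$, and let $W_1 = T \times \Gamma$.

Perturb both models slightly, away from the flat parts just mentioned, so that their projections to the base are stable. There is then a finite number $a$ such that any regular fiber of $W_0$ and any regular fiber of $W_1$ contain at most $a$ circles between them.

Now choose $x_1, \dots, x_n \in \inte D^2 \setminus D_*$, and let $U_i = S^2 \times x_i$. As tubular neighborhood of $U_i$ use $S^2$ times a small round disk about $x_i$, identified with $D^2$ by a similarity. From a base point on $\de D_*$ draw otherwise disjoint arcs $\beta_i$ to the points $x_i$, $0 \leq i \leq n$, with $\beta_0$ inside $D_*$ and away from the disk about $x_0'$, and the others outside $D_*$. When suitably numbered, these define meridians $\mu_i$ with $\mu = \mu_1 \cdots \mu_n$. For $i \geq 1$ let $P_i \subset D^2$ be a disk which is a thin neighborhood of the union of $\beta_0 \cup \beta_i$ with the chosen disks about $x_0$ and $x_i$. Pick disjoint disks $\Delta_1, \dots, \Delta_n \subset \inte \Delta'$.

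Identify each box $\Delta_i \times P_i$ with $B$ by a product of two orientation preserving diffeomorphisms, matching the two framed flat disks and their meridians. Replace these disks by $T$. This produces a framed sphere $J_n$ satisfying (\ref{pres}). Use its tubular neighborhood to define $e_n$, placing $\delta \times D^2$ exactly as in the first model. By (\ref{product}), $e_n(M)$ is obtained from $W_0$ and $sn$ hypersurfaces $S^2 \times \sigma$, with each $\sigma$ round, by replacing the product part inside each box with a copy of $W_1$.

Let $p$ be a regular value of $\pi \circ e_n$. If $p \notin \Delta$, then only the hypersurfaces $S^2 \times \sigma$ meet its fiber, and by Lemma \ref{round} there are at most $4sn$ circles. If $p \in \Delta$, these hypersurfaces contribute at most $2sn$ circles. The rest come from $W_0$ and from at most one copy of $W_1$, because the $\Delta_i$ are disjoint. The total is then at most $2sn + a$.
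\end{proof}

\section{Thoughts on Homology Spheres and Higher Dimensions}

We use one more known theorem: every homeomorphism between the boundaries of two compact contractible 4-manifolds extends to a homeomorphism of the manifolds \cite[\S11.1]{fq}.

\begin{proof}[Proof of Theorem \ref{which}]
Theorem \ref{main} shows that (a) implies (c). Since $\wtop$ is finite and constant on topological equivalence classes, (c) implies (b).

Suppose that (a) fails. Then the two sides of any embedding are simply connected. By Alexander duality they are acyclic, and hence contractible. For any two embeddings $e$ and $e'$, the map $e' \circ e^{-1}$ therefore extends over both sides to a homeomorphism of $S^4$. So (b) fails.

Finally, the Mayer--Vietoris sequence gives $H_1(M) \cong H_1(X) \oplus H_1(Y)$ for the sides $X$, $Y$ of any embedding. So (a) holds when $H_1(M) \neq 0$.
\end{proof}

Many homology spheres also satisfy (a); see \cite[\S5]{hillman}. For instance, the 5-twist spun trefoil has the punctured Poincar\'e sphere as fiber \cite{zeeman}. A thickened fiber is not simply connected, and its boundary is the connected sum of the Poincar\'e sphere and its mirror image.

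For the smooth invariant we leave one case undecided, that of a homology sphere all of whose embeddings have two contractible sides. By Theorem \ref{which}, no lower bound which is invariant under homeomorphisms can prove divergence there. The 3-sphere is an example, and the smooth Schoenflies conjecture predicts that all its embeddings have 2-width 1. We do not know whether there is any other example; this is a smooth form of a question of Hillman \cite[\S5]{hillman}. We also do not know which large integers other than the multiples of 4 occur as 2-widths of embeddings of $T^3$.

In higher dimensions we use a companion supplied by Freedman and Hillman \cite[Theorem 3]{fh}. For each $m \geq 2$ they construct a knot $S^{m-1} \subset S^{m+1}$ whose complement has a covering space in which some cup product of $m$ one-dimensional classes, with field coefficients, is nonzero.

\begin{proof}[Proof of Theorem \ref{high}]
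Let $K$ be such a knot, and construct $J_n$ and $e_n$ as in section 2, with $S^{m-1}$ in place of $S^2$. The presentation (\ref{pres}) and the proof of Lemma \ref{words} are unchanged. We show that the $(m-1)$-width of $e_n$ is at least $2n$.

Suppose that in some position every regular fiber has fewer than $2n$ circles. The fibers are still planes, so (\ref{sum}) still holds. By (\ref{cost}), each planar surface $R_0$ has at most one boundary circle of nonzero degree. The degrees sum to zero, so there is none, and $\pi_1(R_0)$ maps trivially to $\pi_1(E)$.

Cover $\R^{m-1}$ by $m$ open sets, each a disjoint union of open sets of diameter less than $\epsilon$. Sliding into regular fibers as before, we see that their preimages cover $E^*$ by $m$ open sets, in each of which every loop is null homotopic in $E^*$. The same is then true in every covering space of $E^*$. Each one-dimensional cohomology class of the covering vanishes on each of these $m$ sets, so by the Lusternik--Schnirelmann argument every product of $m$ such classes is zero. This contradicts the choice of $K$.
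\end{proof}

\end{document}
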